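\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\absip}[2]{|\langle#1,#2\rangle|}
\newcommand{\norm}[1]{\|#1\|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title[A Short Proof of Geometric Separation by Thresholding]
{A Short Proof of Geometric Separation by\\ Single-Pass Alternating Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that an image is a sum of point singularities and a singularity along a curve. A theorem of
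Kutyniok states that the two parts are recovered, with vanishing relative error at fine scales, by
thresholding the wavelet coefficients of the image once and the curvelet coefficients of the residual
once. Its proof relies on cluster coherence and on the action of diffeomorphisms on curvelet
expansions.

We give a short, self-contained proof which needs neither. It consists of a scalar inequality for hard
thresholding, a scaling computation for wavelets, and one integration by parts along the curve. No inner
product between two frame elements is estimated. The argument applies to every regular closed $C^2$
curve, allows a wider range of thresholds, and gives a rate. From the same estimates we deduce the two
companion theorems on the approximation and the separation of wavefront sets.
\end{abstract}

\keywords{Thresholding. Geometric Separation. Tight Frames. Curvelets. Radial Wavelets. Oracle
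Inequality. Wavefront Set}

\maketitle

\section{Introduction}

Scientific images often superpose structures of different dimension, such as spines and dendrites in
neurobiology or clusters and filaments in astronomy. A successful way to pull them apart is to assign to
each structure a frame in which it is sparse, and then to look for a sparse expansion in the two frames
together (see, e.g., \cite{CW93,SED05}).

A mathematical model for this task was set up by Donoho and Kutyniok \cite{DK13}, who proved that
$\ell_1$ minimization with wavelets and curvelets asymptotically separates points from curves. Guo and
Labate carried that result to three dimensions \cite{GL15,GL19}. In \cite{GL19} they also simplified its
planar proof, dispensing with sparse representations of Fourier integral operators. Do and Goe{\ss}mann
\cite{DG21} treated $\ell_1$ minimization with frames which need not be tight. For thresholding, which is
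much cheaper to compute, asymptotic separation is due to Kutyniok \cite{Kut14}; a related analysis of
inpainting appears in \cite{KKZ14}.

The only proof of the thresholding theorem known to us is the original one. It bounds the error by
$\ell_1$ norms of coefficients and by a \emph{cluster coherence}, which measures how strongly a wavelet
interacts with the set of retained curvelets. That set must therefore be located in phase space. To this
end the curve is cut into pieces, the pieces are straightened, and estimates for a line segment are
transported back by means of the sparsity of diffeomorphisms in curvelet frames
\cite{Smi98,CD05b,DK13}.

\medskip

In this paper we show that the theorem can be proved without knowing which coefficients are retained.
We measure the error in $\ell_2$, where analysis and synthesis are contractions. The error of the first
step then passes through the second at the cost of a factor $2$, so the coherence between the frames
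never enters. All we need to know about the curvelet coefficients of the curve is their total $\ell_1$
norm, and we can afford to lose a logarithm in it. One integration by parts gives such a bound.

The tools have classical roots. Our thresholding inequality is a deterministic version of the oracle
inequality of Donoho and Johnstone \cite{DJ94}, combined with the usual $\ell_q$ estimate of nonlinear
approximation \cite{DeV98}. The integration by parts is a regularized non-stationary phase argument. It
exploits a directional vanishing moment, as is common in the study of edges by curvelets and shearlets
(cf.\ \cite{CD04,KL11}). The sparsity of the two components is itself known from \cite{DK13}. Our
contribution is the route through these ideas, and every coefficient estimate we use is proved below.

\subsection{The Separation Problem}

As in \cite{DK13,Kut14}, we observe $f=\cP+\cC$, where
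\[
 \cP=\sum_{m=1}^P|x-x_m|^{-3/2}
 \qquad\mbox{and}\qquad
 \cC=\int_0^1\delta_{\tau(t)}\,dt,
\]
and wish to recover both summands. Here $x_1,\dots,x_P$, $P\ge1$, are distinct points of $\bR^2$, and
$\tau$ is a regular closed $C^2$ curve: it is $1$-periodic and $\tau'$ does not vanish. The curve may
cross itself and may pass through the points.

\subsection{The Two Frames}
\label{subsec:frames}

We write $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$. Orientations are elements of $\bP^1=\bR/\pi\bZ$, and
$|\theta-\theta'|$ is their distance in $\bP^1$. Fix real windows $W,V\in C_c^\infty(\bR)$, with $W$
supported in $[1/2,2]$, such that
\[
 \sum_{n\in\bZ}W^2(2^{-n}r)=1\quad(r>0),\qquad \sum_{\ell\in\bZ}V^2(s-\pi\ell)=1\quad(s\in\bR).
\]
The \emph{radial wavelet} with index $\lambda=(n,k)$, $k\in\bZ^2$, is given by
\[
 \hat\psi_\lambda(\xi)=2^{-n}\,W(2^{-n}|\xi|)\,e^{-ib_\lambda\cdot\xi},\qquad b_\lambda=2^{-n}k.
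\]
For $\eta=(n,k,\ell)$ with $k\in\bZ^2$ and $0\le\ell<L_n:=2^{\lfloor n/2\rfloor}$, put
\[
 \theta_\eta=\pi\ell/L_n,\qquad A_\eta={\rm diag}(2^n,2^{n/2})\,R_{-\theta_\eta},\qquad
 b_\eta=\sigma A_\eta^{-1}k,
\]
where $R_\theta$ is the rotation by $\theta$ and $\sigma>0$ is a sampling constant. The \emph{curvelet}
with index $\eta$ is given by
\[
 \hat\gamma_\eta(\xi)=\sigma\,2^{-3n/4}\,W(2^{-n}|\xi|)\,V(L_n(\omega-\theta_\eta))\,e^{-ib_\eta\cdot\xi},
\]
where $\omega$ is the polar angle of $\xi$ and $\omega-\theta_\eta$ is reduced modulo $\pi$ to
$[-\pi/2,\pi/2)$. We call $n$ the \emph{level} of $\lambda$ or $\eta$. For small enough $\sigma$, the
elements of levels $n\ge n_0$, completed by band-limited coarse-scale elements, form two Parseval frames
of $L^2(\bR^2)$; see Section \ref{subsec:proof_frames}.

In \cite{Kut14} the sampling constants of the curvelet frame are left to \cite{CD05b}. Their values play
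no role here. Our proofs are the same for any Parseval frame of this form with $L_n\asymp2^{n/2}$
orientations and with lattice constants bounded above and below.

Finally, let $\hat F_j(\xi)=W(2^{-j}|\xi|)$, and define the subbands
\[
 \cP_j=F_j\star\cP,\qquad \cC_j=F_j\star\cC,\qquad f_j=F_j\star f=\cP_j+\cC_j.
\]
These are Schwartz functions, since their Fourier transforms lie in $C_c^\infty$. Constants implied by
$\lesssim$ and $\asymp$ may depend on the points, the curve, the frames, and fixed exponents, but not
on $j$ or on the frame index. All estimates are meant for sufficiently large $j$.

\subsection{Separation by Thresholding}

Figure \ref{fig:algorithm} shows the algorithm of \cite{Kut14}, which goes back to a recipe of Coifman
and Wickerhauser \cite{CW93}.\footnote{The indices range over the complete frames, as they do in the
proof in \cite[Sec.~5]{Kut14}. The display of the algorithm in \cite{Kut14} mentions level $j$ only, but
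its formula for the residual needs the neighboring levels as well, because level $j$ alone reproduces
$F_j\star F_j\star f_j$ and not $f_j$. Our results also hold if both steps are confined to the levels
$j-1,j,j+1$, which is the convention of \cite{DK13}; see Section \ref{subsec:abstract}.}

\begin{figure}[ht]
\centering
\framebox{
\begin{minipage}{4.7in}
\vspace*{0.2cm}
{\sc \underline{One-Step-Thresholding}}

\medskip
{\bf Input:} The subband $f_j$, and $t_1=2^{\eps j}$, $t_2=2^{j(1/4-\eps)}$.

\smallskip
\begin{itemize}
\item[1)] $c_\lambda=\ip{f_j}{\psi_\lambda}$ and $\cT_{1,j}=\{\lambda:|c_\lambda|\ge t_1\}$.
\item[2)] $W_j=\sum_{\lambda\in\cT_{1,j}}c_\lambda\psi_\lambda$ and $\cR_j=f_j-W_j$.
\item[3)] $d_\eta=\ip{\cR_j}{\gamma_\eta}$ and $\cT_{2,j}=\{\eta:|d_\eta|\ge t_2\}$.
\item[4)] $C_j=\sum_{\eta\in\cT_{2,j}}d_\eta\gamma_\eta$.
\end{itemize}

\smallskip
{\bf Output:} The sets $\cT_{1,j}$, $\cT_{2,j}$ and the functions $W_j$, $C_j$.
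\vspace*{0.2cm}
\end{minipage}}
\caption{Single-pass alternating thresholding.}
\label{fig:algorithm}
\end{figure}

Throughout, $0<\eps<1/8$ is fixed; in \cite{Kut14} one has $\eps<1/64$. The main result is
\cite[Thm.~1.1]{Kut14}, which we obtain in the following quantitative form in Section \ref{sec:sep}.

\begin{theorem}{\sc Asymptotic Separation.}\label{theo:1}
We have
\begin{equation}\label{eq:rates}
 \norm{W_j-\cP_j}_2\lesssim2^{j/8},\qquad
 \norm{C_j-\cC_j}_2\lesssim j^{1/2}\,2^{j(1-\eps)/2},
\end{equation}
and $\norm{\cP_j}_2\asymp2^{j/2}$. Consequently,
\[
 \frac{\norm{W_j-\cP_j}_2+\norm{C_j-\cC_j}_2}{\norm{\cP_j}_2+\norm{\cC_j}_2}
 \lesssim j^{1/2}\,2^{-\eps j/2}\to0,\qquad j\to\infty.
\]
\end{theorem}

\subsection{Recovery of the Wavefront Sets}

Let $\nu(t)\in\bP^1$ be the orientation normal to $\tau'(t)$. In phase space $\bR^2\times\bP^1$,
consider the compact sets
\[
 \cN_\cP=\{x_1,\dots,x_P\}\times\bP^1
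 \qquad\mbox{and}\qquad
 \cN_\cC=\{(\tau(t),\nu(t)):t\in[0,1]\}.
\]
These are the wavefront sets with which \cite{Kut14} works: $WF(\cP)=\cN_\cP$, and $WF(\cC)=\cN_\cC$
when $\tau$ is smooth. We state the results in terms of $\cN_\cP$ and $\cN_\cC$, so that they cover
$C^2$ curves too. The retained indices determine the sets
\[
 \cT_{1,j}^{PS}=\{b_\lambda:\lambda\in\cT_{1,j}\}\times\bP^1,\qquad
 \cT_{2,j}^{PS}=\{(b_\eta,\theta_\eta):\eta\in\cT_{2,j}\}.
\]
Give phase space the metric $(|b-b'|^2+|\theta-\theta'|^2)^{1/2}$, and let
$d_{PS}(A,B)=\sup_{a\in A}{\rm dist}(a,B)$, with $\sup\emptyset=0$. The next two statements contain
\cite[Thms.~1.2 and 1.3]{Kut14}. They are proved in Sections \ref{sec:approx} and \ref{sec:WF}.

\begin{theorem}{\sc Approximation of the Wavefront Sets.}\label{theo:2}
\begin{itemize}
\item[{\rm(i)}] $d_{PS}(\cT_{1,j}^{PS},\cN_\cP)\lesssim2^{-j/2}$.
\item[{\rm(ii)}] $d_{PS}(\cT_{2,j}^{PS},\cN_\cC)\lesssim2^{-j(1/2-\eps)}$.
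\end{itemize}
\end{theorem}

\begin{theorem}{\sc Separation of the Wavefront Sets.}\label{theo:3}
For any $j_0$, the series $\tilde P=\sum_{j\ge j_0}F_j\star W_j$ and
$\tilde C=\sum_{j\ge j_0}F_j\star C_j$ converge as tempered distributions, and
\[
 WF(\tilde P)=\cN_\cP,\qquad WF(\tilde C)=\cN_\cC.
\]
\end{theorem}

\subsection{Extensions}
\label{subsec:extensions}

The relative error in Theorem \ref{theo:1} still tends to zero in the following situations. The small
changes to the proof are given in Section \ref{subsec:proof_ext}.
\begin{itemize}
\item {\it Noise.} The input is $f_j+Z_j$, where $Z_j$ is arbitrary with $\norm{Z_j}_2=o(2^{j/2})$.
This makes precise a robustness property announced in \cite{Kut14}.
\item {\it Corners and Endpoints.} The closed curve is replaced by finitely many compact regular $C^2$
arcs, for instance by a polygon.
\end{itemize}

\section{The Geometric Picture}
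\label{sec:picture}

We record one fact about the curve and one about the frames, and then explain how they will be used.

\subsection{The Mass of the Curve}

A disk of radius $r$ carries mass $O(r)$ of $\cC$. We need this in a weighted form.

\begin{lemma}\label{lemm:mass}
For all $b\in\bR^2$ and $r>0$,
\[
 \int_0^1\bigl(1+|\tau(t)-b|/r\bigr)^{-2}\,dt\lesssim r.
\]
\end{lemma}

\noindent{\bf Proof.}
Split $[0,1]$ into finitely many intervals, on each of which one coordinate of $\tau$ has derivative
bounded away from zero. With that coordinate as the variable of integration, each interval contributes
at most a constant times $\int_\bR(1+|s|/r)^{-2}ds=2r$. \qed

\subsection{Filtered Wavelets and Curvelets}

As $F_j$ is real and even, we have $\ip{\cC_j}{\gamma_\eta}=\ip{\cC}{F_j\star\gamma_\eta}$, and likewise
for the other coefficients. The filtered frame elements have the following form. The proof is a change
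of variables, carried out in Section \ref{subsec:proof_form}.

\begin{lemma}\label{lemm:form}
The functions $F_j\star\psi_\lambda$ and $F_j\star\gamma_\eta$ vanish unless their level $n$ satisfies
$|n-j|\le1$. In that case,
\[
 F_j\star\psi_\lambda(x)=2^n\,g(2^n(x-b_\lambda)),\qquad
 F_j\star\gamma_\eta(x)=2^{3n/4}\,(\partial_1G)(A_\eta(x-b_\eta)).
\]
Here $g$ is one of three fixed real radial functions with $\hat g\in C_c^\infty(\bR^2\setminus\{0\})$,
and $G=G_{j,n}$ is real and stays in a bounded subset of the Schwartz space.
\end{lemma}

\subsection{Road Map}

The following count is only a guide to the proof. The wavelet coefficients of $\cC_j$ are bounded, so
they stay below $t_1$, while $\cP_j$ has just a few sizable ones. Hence the first step returns $\cP_j$
with a small $L^2$ error, and the second step sees $\cC_j$ plus that error.

One expects $\cC_j$ to have about $2^{j/2}$ curvelet coefficients of size $2^{j/4}$, and thus an
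$\ell_1$ norm of about $2^{3j/4}$. The energy of the coefficients below $t_2$ is at most $t_2$ times the
$\ell_1$ norm, that is, about $2^{j(1-\eps)}$. This is negligible against the total energy $2^j$, even
after the loss of a factor $j$. By contrast, \cite{Kut14} needs the discarded coefficients to have
$\ell_1$ norm $o(2^{j/2})$, and so has to locate all but a fraction $o(2^{-j/4})$ of the $\ell_1$ mass.

\section{Size of the Wavelet Coefficients}

The two estimates of this section correspond to \cite[Lems.~3.2 and 3.3]{Kut14}. Both follow by scaling.

\begin{lemma}\label{lemm:pointwavelet}
For every $N\ge1$ and $\lambda=(n,k)$,
\begin{equation}\label{eq:pointwavelet}
 \absip{\cP_j}{\psi_\lambda}\lesssim2^{j/2}\sum_{m=1}^P(1+|k-2^nx_m|)^{-N}.
\end{equation}
Moreover, $\sum_\lambda\absip{\cP_j}{\psi_\lambda}^q\lesssim2^{jq/2}$ for every $0<q\le1$, and
$\norm{\cP_j}_2\asymp2^{j/2}$.
\end{lemma}

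\noindent{\bf Proof.}
The Fourier transform of $|x|^{-3/2}$ is a positive multiple of $|\xi|^{-1/2}$. Hence
$U=g\star|\cdot|^{-3/2}$ is a Schwartz function for each $g$ in Lemma \ref{lemm:form}. For $|n-j|\le1$,
homogeneity gives
\[
 \ip{\cP_j}{\psi_\lambda}=2^{n/2}\sum_mU(k-2^nx_m),
\]
which implies \eqref{eq:pointwavelet}. The $\ell_q$ bound follows on taking $N>2/q$ and summing over $k$
and the three levels.

In the same way, $\cP_j(x)=2^{3j/2}\sum_mU_0(2^j(x-x_m))$ with the nonzero Schwartz function
$U_0=F_0\star|\cdot|^{-3/2}$. Since $2^j|x_m-x_{m'}|\to\infty$ for $m\ne m'$, we get
$2^{-j}\norm{\cP_j}_2^2\to P\norm{U_0}_2^2>0$. \qed

\begin{lemma}\label{lemm:curvewavelet}
We have $\sup_\lambda\absip{\cC_j}{\psi_\lambda}\lesssim1$.
\end{lemma}

\noindent{\bf Proof.}
By Lemma \ref{lemm:form}, a nonzero coefficient equals $2^n\int_0^1g(2^n(\tau(t)-b_\lambda))\,dt$.
Apply Lemma \ref{lemm:mass} with $r=2^{-n}$. \qed

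\section{Size of the Curvelet Coefficients}

\subsection{Integrating by Parts along the Curve}

Where the curve runs across the oscillations of a curvelet, the curvelet is nearly a derivative along the
curve, and its integral is small. The next lemma makes this precise. The term $ih$ in its proof lets us
treat aligned and misaligned curvelets at once.

\begin{lemma}\label{lemm:key}
Let $\eta$ have level $n$ with $|n-j|\le1$, and put $h=2^{-n/2}$. Then
\[
 \absip{\cC_j}{\gamma_\eta}\lesssim2^{3j/4}\int_0^1\frac{h}{h+|\theta_\eta-\nu(t)|}\,
 \bigl(1+|A_\eta(\tau(t)-b_\eta)|\bigr)^{-3}\,dt.
\]
\end{lemma}

\noindent{\bf Proof.}
Put $y(t)=A_\eta(\tau(t)-b_\eta)$. By Lemma \ref{lemm:form},
\[
 \ip{\cC_j}{\gamma_\eta}=2^{3n/4}\int_0^1\partial_1G(y(t))\,dt.
\]
Write $R_{-\theta_\eta}\tau'(t)=(u(t),v(t))$, so that $y'=(h^{-2}u,h^{-1}v)$. The chain rule gives
\[
 (u+ih)\,\partial_1G(y)=h^2\,\frac{d}{dt}G(y)+h\,\bigl(i\,\partial_1G(y)-v\,\partial_2G(y)\bigr).
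\]
Divide by $u+ih$ and integrate the first term on the right by parts. There are no boundary terms, as
the curve is closed, and we obtain
\begin{equation}\label{eq:parts}
 \int_0^1\partial_1G(y)\,dt=\int_0^1\frac{h}{u+ih}
 \Bigl[\frac{h\,u'}{u+ih}\,G(y)+i\,\partial_1G(y)-v\,\partial_2G(y)\Bigr]dt.
\end{equation}
Since $h\le|u+ih|$, $|u'|\le\norm{\tau''}_\infty$ and $|v|\le\norm{\tau'}_\infty$, the bracket is
$O((1+|y|)^{-3})$. Finally, $|u|=|\tau'|\sin|\theta_\eta-\nu|$, and therefore
$|u+ih|\gtrsim h+|\theta_\eta-\nu|$. \qed

\subsection{The $\ell_1$ Norm}

\begin{corollary}\label{coro:l1}
We have $\sum_\eta\absip{\cC_j}{\gamma_\eta}\lesssim j\,2^{3j/4}$.
\end{corollary}

\noindent{\bf Proof.}
Fix one of the three levels $n$, and sum the integrand of Lemma \ref{lemm:key} for fixed $t$. Neither
$A_\eta$ nor $\theta_\eta$ depends on $k$, and
\[
 \sum_{k\in\bZ^2}(1+|A_\eta\tau(t)-\sigma k|)^{-3}\lesssim1.
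\]
The orientations $\pi\ell/L_n$ are at least $h$ apart, so
\[
 \sum_{0\le\ell<L_n}\frac{h}{h+|\pi\ell/L_n-\nu(t)|}\le\sum_{0\le p<L_n}\frac{2}{1+p}\lesssim j.
\]
Both bounds are uniform in $t$, and the claim follows. \qed

\section{Asymptotic Separation}
\label{sec:sep}

\subsection{An Abstract Estimate for Thresholding}
\label{subsec:abstract}

One inequality serves for both steps of the algorithm. It says that thresholding recovers a sparse vector
$X$ in the presence of a perturbation $Y$ with small coefficients and a perturbation $Z$ with small norm.

\begin{proposition}\label{prop:abstract}
Let $(\phi_i)_i$ be a Parseval frame of a Hilbert space, let $t>0$, and let $0<q\le2$. Suppose that
$S=X+Y+Z$ with $\sup_i\absip{Y}{\phi_i}\le t/2$, and put
\[
 S^\star=\sum_{i:\,\absip{S}{\phi_i}\ge t}\ip{S}{\phi_i}\,\phi_i.
\]
Then
\[
 \norm{S^\star-X}\le2\,\Bigl(t^{2-q}\sum_i\absip{X}{\phi_i}^q\Bigr)^{1/2}+2\,\norm{Z}.
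\]
\end{proposition}

\noindent{\bf Proof.}
Let $s,x,y,z$ be the $i$-th coefficients of $S,X,Y,Z$, and put $e_i=s\,1_{\{|s|\ge t\}}-x$. We claim that
\begin{equation}\label{eq:scalar}
 |e_i|\le2\min(|x|,t)+2|z|.
\end{equation}
If $|s|\ge t$, then $|y|\le t/2\le|x|+|z|$. Hence $|y|\le\min(|x|,t)+|z|$, and $e_i=y+z$ satisfies
\eqref{eq:scalar}. If $|s|<t$, then $|e_i|=|x|\le3t/2+|z|$, and \eqref{eq:scalar} holds again.

Now $S^\star-X=\sum_ie_i\phi_i$, and synthesis with a Parseval frame is a contraction on $\ell_2$. So
$\norm{S^\star-X}$ is at most the $\ell_2$ norm of the right-hand side of \eqref{eq:scalar}. It remains
to use $\min(|x|,t)^2\le t^{2-q}|x|^q$ and $\sum_i\absip{Z}{\phi_i}^2=\norm{Z}^2$. \qed

\medskip

The estimate persists if indices with $\ip{X}{\phi_i}=0$ are omitted from $S^\star$, since we may then
take $e_i=0$. This is why the algorithm may be confined to the levels $j-1,j,j+1$.

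\subsection{Proof of Theorem \ref{theo:1}}

Apply Proposition \ref{prop:abstract} to the wavelet frame, with
\[
 S=f_j,\quad X=\cP_j,\quad Y=\cC_j,\quad Z=0,\quad t=t_1,\quad q=1/2-4\eps.
\]
By Lemma \ref{lemm:curvewavelet}, the hypothesis on $Y$ holds for large $j$. Lemma
\ref{lemm:pointwavelet} gives
\[
 \norm{W_j-\cP_j}_2\lesssim\bigl(2^{2\eps j}\,2^{jq/2}\bigr)^{1/2}=2^{j/8}.
\]
Next apply the proposition to the curvelet frame, with
\[
 S=\cR_j,\quad X=\cC_j,\quad Y=0,\quad Z=\cP_j-W_j,\quad t=t_2,\quad q=1.
\]
Corollary \ref{coro:l1} gives
\[
 \norm{C_j-\cC_j}_2\lesssim\bigl(2^{j(1/4-\eps)}\,j\,2^{3j/4}\bigr)^{1/2}+2^{j/8}
 \lesssim j^{1/2}\,2^{j(1-\eps)/2}.
\]
Since $\norm{\cP_j}_2\asymp2^{j/2}$ by Lemma \ref{lemm:pointwavelet}, the theorem is proved. \qed

\subsection{Proof of the Extensions}
\label{subsec:proof_ext}

For noisy input, add $Z_j$ to $Z$ in both applications of Proposition \ref{prop:abstract}. Each bound in
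\eqref{eq:rates} then grows by $O(\norm{Z_j}_2)$.

For an arc, the proof of Lemma \ref{lemm:mass} is unchanged, and \eqref{eq:parts} acquires the boundary
terms $\pm h^2G(y)/(u+ih)$. Each is at most a constant times the integrand of Lemma \ref{lemm:key} at an
endpoint. That integrand was summed uniformly in $t$, so Corollary \ref{coro:l1} still holds. Lemma
\ref{lemm:curvewavelet} and Corollary \ref{coro:l1} pass to finite sums of arcs by the triangle
inequality, and nothing else about $\cC$ was used. \qed

\section{Approximation of the Wavefront Sets}
\label{sec:approx}

Parseval frame elements have norm at most $1$, and $\norm{\cR_j-\cC_j}_2\lesssim2^{j/8}=o(t_2)$ by
\eqref{eq:rates}. Together with Lemma \ref{lemm:curvewavelet}, this shows that for large $j$,
\begin{equation}\label{eq:retained}
 \absip{\cP_j}{\psi_\lambda}\ge t_1/2\quad(\lambda\in\cT_{1,j}),\qquad
 \absip{\cC_j}{\gamma_\eta}\ge t_2/2\quad(\eta\in\cT_{2,j}).
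\end{equation}
In particular, every retained index has a level $n$ with $|n-j|\le1$.

\subsection{Proof of Theorem \ref{theo:2} (i)}

Let $\lambda\in\cT_{1,j}$ and $\rho=\min_m|b_\lambda-x_m|$. By \eqref{eq:retained} and
\eqref{eq:pointwavelet} with $N=1$, we have $1\lesssim2^{j/2}(1+2^n\rho)^{-1}$. Hence
$\rho\lesssim2^{-j/2}$. \qed

\subsection{Proof of Theorem \ref{theo:2} (ii)}

Let $\eta\in\cT_{2,j}$, put $h=2^{-n/2}$, and let $\rho$ be the distance from $(b_\eta,\theta_\eta)$ to
$\cN_\cC$. For every $t$ we have $|A_\eta(\tau(t)-b_\eta)|\ge|\tau(t)-b_\eta|/h$ and
\[
 \bigl(h+|\theta_\eta-\nu(t)|\bigr)\bigl(1+|\tau(t)-b_\eta|/h\bigr)
 \ge|\theta_\eta-\nu(t)|+|\tau(t)-b_\eta|\ge\rho.
\]
Thus \eqref{eq:retained} and Lemmata \ref{lemm:key} and \ref{lemm:mass} yield
\[
 \rho\,t_2\lesssim2^{3j/4}\,h\int_0^1\bigl(1+|\tau(t)-b_\eta|/h\bigr)^{-2}dt
 \lesssim2^{3j/4}h^2\lesssim2^{-j/4}.
\]
Hence $\rho\lesssim2^{-j(1/2-\eps)}$. \qed

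\section{Separation of the Wavefront Sets}
\label{sec:WF}

For a distribution $T$, the relation $(b,\theta)\notin WF(T)$ means that there is $\chi\in C_c^\infty$
with $\chi(b)\ne0$ such that $\widehat{\chi T}$ decays rapidly in an open double cone around the
orientation $\theta$. We use three basic facts from \cite[Sec.~8.1]{Hoe03}. The set $WF(T)$ is closed.
Its projection to $\bR^2$ is the singular support of $T$. If one cutoff $\chi$ has the stated decay
property, then so does every test function supported close enough to $b$.

\subsection{Singularities Survive Perturbations in $H^{-1/2}$}

In \cite{Kut14} the singularities of $\tilde P$ and $\tilde C$ are detected by lower bounds on individual
coefficients. We use instead that the errors in \eqref{eq:rates} are smoother, in the Sobolev sense, than
$\cP$ and $\cC$.

\begin{lemma}\label{lemm:survive}
Let $T$ be a distribution on $\bR^2$.
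\begin{itemize}
\item[{\rm(i)}] If $T-\cP\in H^{-1/2}_{\rm loc}$ and $WF(T)\subseteq\cN_\cP$, then $WF(T)=\cN_\cP$.
\item[{\rm(ii)}] If $T-\cC\in H^{-1/2}_{\rm loc}$ and $WF(T)\subseteq\cN_\cC$, then $WF(T)=\cN_\cC$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
For a finite positive measure $\mu$ with compact support in $\bR^2$, the classical energy formula
\cite[Thm.~3.10]{Mat15} states that
\[
 I(\mu):=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|}=c\int|\hat\mu(\xi)|^2\,\frac{d\xi}{|\xi|}\in[0,\infty],
\]
with an absolute constant $c>0$. The part $|\xi|\le1$ of the last integral is always finite. In
particular, $I(\mu)<\infty$ whenever $\mu\in H^{-1/2}$.

(i) Suppose that $(x_m,\theta)\notin WF(T)$. Take a cutoff $\chi\ge0$ of sufficiently small support which
is radial about $x_m$ and equals $1$ near $x_m$, and put $\mu=\chi\,|x-x_m|^{-3/2}$. Then
$\mu-\chi T\in H^{-1/2}$, so $|\hat\mu|^2/|\xi|$ is integrable over an open cone. As $|\hat\mu|$ is
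radial, it follows that $I(\mu)<\infty$. This is impossible: the positive function
$|x|^{-3/2}|y|^{-3/2}|x-y|^{-1}$ is homogeneous of degree $-4$ on $\bR^4$, and so is not integrable near
the origin.

(ii) Suppose that $T$ is smooth near $\tau(t_0)$. Then $\mu=\chi\cC$ lies in $H^{-1/2}$ for some cutoff
$\chi\ge0$ which equals $1$ near $\tau(t_0)$. But $|\tau(s)-\tau(t)|\lesssim|s-t|$ gives
$I(\mu)=\infty$, a contradiction. Therefore $WF(T)$ contains a point above each $\tau(t)$. By
hypothesis, this point is $(\tau(s),\nu(s))$ for some $s$ with $\tau(s)=\tau(t)$. For a simple curve we
are done. In general, the pairs $(s,t)$ with $\tau(s)=\tau(t)$ and $\nu(s)\ne\nu(t)$ are isolated, by the
inverse function theorem. So $(\tau(t),\nu(t))\in WF(T)$ for all but countably many $t$, and then for all
$t$ because $WF(T)$ is closed. \qed

\subsection{Proof of Theorem \ref{theo:3}}

For $E\in L^2$ we have $\norm{F_j\star E}_{H^{-1/2}}\lesssim2^{-j/2}\norm{E}_2$. By \eqref{eq:rates}, the
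series
\[
 \sum_{j\ge j_0}F_j\star(W_j-\cP_j)\qquad\mbox{and}\qquad\sum_{j\ge j_0}F_j\star(C_j-\cC_j)
\]
therefore converge in $H^{-1/2}$. The series $\sum_{j\ge j_0}F_j\star\cP_j$ and
$\sum_{j\ge j_0}F_j\star\cC_j$ converge as tempered distributions to $\cP$ and $\cC$, up to band-limited,
hence smooth, functions. Thus $\tilde P$ and $\tilde C$ are well defined, and $\tilde P-\cP$ and
$\tilde C-\cC$ lie in $H^{-1/2}_{\rm loc}$. By Lemma \ref{lemm:survive}, it remains to show that
\[
 WF(\tilde P)\subseteq\cN_\cP\qquad\mbox{and}\qquad WF(\tilde C)\subseteq\cN_\cC.
\]
Here we follow the idea of \cite[Lem.~7.1]{Kut14}: frame elements which stay away from a point of phase
space cannot create a singularity there. We may discard finitely many $j$, since each summand is smooth.

Let $(b_0,\theta_0)\notin\cN_\cC$. By Theorem \ref{theo:2}, there is $0<\rho<1/2$ such that, for large
$j$, each $\eta\in\cT_{2,j}$ satisfies $|b_\eta-b_0|\ge2\rho$ or $|\theta_\eta-\theta_0|\ge3\rho$. Let
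$\chi\in C_c^\infty$ be supported within distance $\rho$ of $b_0$, with $\chi(b_0)\neq0$, and let
$\Gamma$ be the double cone of orientations within $\rho$ of $\theta_0$. We claim that
$\phi=F_j\star\gamma_\eta$ satisfies, for every $N$,
\begin{equation}\label{eq:atom}
 |\widehat{\chi\phi}(\xi)|\lesssim2^{-jN}(1+|\xi|)^{-N},\qquad\xi\in\Gamma,\quad\eta\in\cT_{2,j}.
\end{equation}

If $|b_\eta-b_0|\ge2\rho$, then $|A_\eta(x-b_\eta)|\ge2^{n/2}\rho$ on the support of $\chi$. By Lemma
\ref{lemm:form}, each derivative of $\chi\phi$ is then $O(2^{-jN})$ for every $N$, which gives
\eqref{eq:atom}.

If $|\theta_\eta-\theta_0|\ge3\rho$, note that every $\xi'$ in the support of $\hat\phi$ has
$|\xi'|\asymp2^j$ and an orientation within $O(2^{-j/2})$ of $\theta_\eta$. For large $j$ it makes an
angle of at least $\rho$ with each $\xi\in\Gamma$, so that $|\xi-\xi'|\gtrsim2^j+|\xi|$. Now
\eqref{eq:atom} follows from $\widehat{\chi\phi}=(2\pi)^{-2}\hat\chi\star\hat\phi$, the rapid decay of
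$\hat\chi$, and $\norm{\hat\phi}_1\lesssim2^{3j/4}$.

A crude bound on the coefficients is enough. We have
$\norm{f_j}_2\le\norm{\cP_j}_2+\norm{F_j}_2\lesssim2^j$ and $\norm{W_j}_2\le\norm{f_j}_2$. Since both
thresholds are at least $1$,
\[
 \sum_{\lambda\in\cT_{1,j}}|c_\lambda|+\sum_{\eta\in\cT_{2,j}}|d_\eta|
 \le\norm{f_j}_2^2+\norm{\cR_j}_2^2\lesssim2^{2j}.
\]
Multiplying \eqref{eq:atom} by $|d_\eta|$ and summing over $\eta$ and $j$, we see that the Fourier
transform of $\chi\tilde C$ decays rapidly in $\Gamma$. Hence $(b_0,\theta_0)\notin WF(\tilde C)$.

Finally, let $b_0\notin\{x_1,\dots,x_P\}$. By Theorem \ref{theo:2}, there is $\rho>0$ with
$|b_\lambda-b_0|\ge2\rho$ for all $\lambda\in\cT_{1,j}$ and all large $j$. The argument of the first case
gives the bound \eqref{eq:atom} for $\phi=F_j\star\psi_\lambda$ and all $\xi\in\bR^2$. Summing as before,
we find that $\tilde P$ is smooth near $b_0$. \qed

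\section{Proofs}

We close with the two routine verifications concerning the frames.

\subsection{Proof of Lemma \ref{lemm:form}}
\label{subsec:proof_form}

The first assertion follows from the support of $W$. For wavelets, take
$\hat g(\zeta)=W(2^{n-j}|\zeta|)W(|\zeta|)$.

For curvelets, put $h=2^{-n/2}$ and substitute
$\xi=A_\eta^T\zeta=R_{\theta_\eta}(h^{-2}\zeta_1,h^{-1}\zeta_2)$. Then $2^{-n}|\xi|$ equals
$r:=(\zeta_1^2+h^2\zeta_2^2)^{1/2}$, and $\omega-\theta_\eta=\arctan(h\zeta_2/\zeta_1)$. Thus
\begin{equation}\label{eq:window}
 \hat\gamma_\eta(\xi)=\sigma\,2^{-3n/4}\,w_n(\zeta)\,e^{-i\sigma k\cdot\zeta},\qquad
 w_n(\zeta)=W(r)\,V\bigl(L_n\arctan(h\zeta_2/\zeta_1)\bigr).
\end{equation}
On the support of $w_n$ we have $1/2\le r\le2$ and $|\arctan(h\zeta_2/\zeta_1)|\lesssim h$. For
$n\ge n_0$, with $n_0$ large, this support therefore lies in a fixed compact set
\[
 K=\{1/4\le|\zeta_1|\le2,\ |\zeta_2|\le M\},
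\]
where $M$ depends only on $V$. The functions $r$ and
\[
 h^{-1}\arctan(h\zeta_2/\zeta_1)=\int_0^{\zeta_2/\zeta_1}\frac{ds}{1+h^2s^2}
\]
are smooth in $(\zeta,h)$ near $K\times[0,1]$, and $L_nh\le1$. So each derivative of $w_n$ is bounded
uniformly in $n$. As $|\zeta_1|\ge1/4$ on $K$, the same is true of
\[
 \hat G(\zeta):=\frac{\sigma\,W(2^{n-j}r)\,w_n(\zeta)}{i\zeta_1},
\]
which is supported in $K$. Hence $G$ stays in a bounded subset of the Schwartz space. It is real because
$\hat G$ is odd and purely imaginary. Since $\det A_\eta=2^{3n/2}$, the Fourier transform of
$2^{3n/4}(\partial_1G)(A_\eta(x-b_\eta))$ is $\hat F_j\hat\gamma_\eta$. \qed

\subsection{The Parseval Property}
\label{subsec:proof_frames}

This is the standard argument (cf.\ \cite{CD05b}). Choose $\sigma$ so small that
$K\subset(-\pi/\sigma,\pi/\sigma)^2$. By \eqref{eq:window} and Parseval's identity for Fourier series on
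this square, each $S\in L^2(\bR^2)$ satisfies, for fixed $n$ and $\ell$,
\[
 \sum_k\absip{S}{\gamma_\eta}^2
 =(2\pi)^{-2}\int|\hat S(\xi)|^2\,W^2(2^{-n}|\xi|)\,V^2(L_n(\omega-\theta_\eta))\,d\xi.
\]
Summation over $\ell$ gives $\norm{F_n\star S}_2^2$. The wavelets of level $n$ give the same value, by
Fourier series on $(-2^n\pi,2^n\pi)^2$. The remaining multiplier $1-\sum_{n\ge n_0}\hat F_n^2$ is
nonnegative and supported in $|\xi|\le2^{n_0}$. Its square root generates the coarse-scale elements in
the same way, and the total is $\norm{S}_2^2$. \qed

\end{document}
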